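# Second-Order Differentiability and Strong Convexity of the Solution Maps for Parabolic HJB Equations with Kinked Terminal Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a convex, uniformly parabolic Hamilton–Jacobi–Bellman (HJB) equation on $\mathbb R^d$, and view the value of its solution at one point as a function of the terminal condition. This function appears in the dual problem of calibration by semimartingale optimal transport. We prove that it has a Hölder continuous second derivative on the space of bounded Lipschitz data whose Hessian is bounded off a regular hypersurface. This space contains put payoffs, for which only continuous differentiability was known. We then show, by an explicit solution, that the local strong convexity theorem of Chassagneux, Crépey, Loeper and Ruelland fails under its stated hypotheses. We prove a corrected version in every dimension and extend it to degenerate Hamiltonians. For puts and an autonomous Hamiltonian in dimension one, local strong convexity holds if and only if the Hessian of the Hamiltonian at the origin is not the zero matrix. Together, these results make the optimal multiplier a $C^{1,\theta}$ function of the prices. They extend to cascades of equations with several maturities.

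## 1. Introduction

Let $T>0$ and $x_0\in\mathbb R^d$, and let $G:\mathbb R^d\to\mathbb R^n$ be bounded and uniformly continuous. For $\lambda\in\mathbb R^n$, let $\phi^\lambda$ solve

$$
\partial_t\phi^\lambda+H\big(t,x,\nabla\phi^\lambda,\tfrac12\nabla^2\phi^\lambda\big)=0\ \text{ on }[0,T)\times\mathbb R^d,\qquad \phi^\lambda(T,\cdot)=\lambda\cdot G. \tag{1.1}
$$

This paper concerns the function $\Phi_0(\lambda)=\phi^\lambda(0,x_0)$.

The question comes from model calibration. One looks for a diffusion of least running cost that reproduces given prices $\mathbb E[G(X_T)]=\pi$; see [AFHS97, TT13, GLW22]. If $H$ is the Legendre transform of the cost, the dual problem is

$$
\sup_{\lambda\in\mathbb R^n}\{\lambda\cdot\pi-\Phi_0(\lambda)\}. \tag{1.2}
$$

A lower bound on the Hessian of $\Phi_0$ makes the maximizer stable. Existence and continuity of the Hessian are needed to differentiate the maximizer with respect to $\pi$, or to justify Newton's method.

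The closest work is [CCLR26a]. It proves that $\Phi_0$ is $C^1$, and that it is $C^2$ when $G$ has Lipschitz second derivatives. Its main theorem asserts local strong convexity when $H$ is convex with positive definite Hessian near the origin, and the $G_j$ are linearly independent modulo constants. The sequel [CCLR26b] uses strong convexity to show that the maximizer is locally Lipschitz in $\pi$. Second derivatives are also obtained in [BDKR26], for smooth data on the torus, and the earlier analysis of Samperi [Sam02] works with smoothed payoffs on a bounded domain. To our knowledge, no second-order result covers an unsmoothed put.

We establish the following.

1. **Second derivatives.** If $G$ is Lipschitz and has bounded Hessian off a regular hypersurface, then $\Phi_0\in C^{2,\theta}_{\rm loc}$ for some $\theta>0$, in every dimension (Theorem 4.2). This can fail for data that are Hölder continuous of every order less than one (Proposition 4.4).
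2. **A counterexample.** The strong convexity theorem of [CCLR26a] is false as stated, already for $d=n=1$ (Proposition 5.1).
3. **Strong convexity.** The theorem becomes true, in every dimension, under a flatness condition on $G$ that puts satisfy. We also allow singular Hessians (Theorem 5.2). For puts in dimension one and autonomous $H$, the condition we obtain is necessary and sufficient (Corollary 5.6).

When both conclusions apply, $\nabla\Phi_0$ is a $C^{1,\theta}_{\rm loc}$ diffeomorphism onto an open convex set.

The formula for the second variation is known for regular data. The difficulty is its convergence at $t=T$. Near a kink, $\nabla^2\phi^\lambda$ has size $(T-t)^{-1/2}$, and the usual estimates lose powers of $T-t$ in the Hölder norm of the linearized coefficients. We subtract from $\phi^\lambda$ an explicit Gaussian profile, whose variance is the slope of $H$ at infinity in the direction of the kink. This reduces the loss to a power of $|\log(T-t)|$, which is absorbed by the small probability of being near the kink. The idea of using unique continuation to prove strict positivity is taken from [CCLR26a].

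The second-order result does not cover kinks that cross, such as those of puts on two different assets with the same maturity. The convexity result does cover them. We do not optimize $\theta$.

**Outline of the paper.** Section 2 fixes the notation and the hypotheses, and Section 3 collects a priori estimates. Section 4 treats differentiability and Section 5 treats convexity. Section 6 deals with several maturities. The appendices contain the proofs for Section 3 and three auxiliary lemmas.

## 2. Notation and Assumptions

### 2.1 Notation

We write $\omega=(t,x)$ and $d_{\mathcal P}(\omega,\omega')=|t-t'|^{1/2}\vee|x-x'|$. The Hölder seminorm on a set $A$ for this distance is $[u]_{\alpha;A}$, and $\|u\|_{\alpha;A}=\|u\|_{\infty;A}+[u]_{\alpha;A}$. We set

$$
Q=[0,T)\times\mathbb R^d,\qquad Q^s=[0,s]\times\mathbb R^d,\qquad Q_\ell(t,x)=[t,t+\ell^2)\times B_\ell(x).
$$

Let $Z=\mathbb R^d\times\mathcal S^d$ carry its Euclidean structure, with elements $z=(p,M)$. Put $Ju=(\nabla u,\frac12\nabla^2u)$. The symbols $DH$ and $D^2H$ denote derivatives in $z$. For a fixed $\mathfrak v\in(0,1]$, define the convex set

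$$
\Xi=\{(b,a)\in Z:\ |(b,a)|\le\mathfrak v^{-1},\ a\succeq\mathfrak vI\}.
$$

A classical solution is continuous on $Q^T$ and $C^{1,2}$ on $Q$. The space of bounded uniformly continuous functions is $\mathrm{BUC}$.

The constants $c,C>0$ may change from line to line. They depend on $d,T,\mathfrak v$, on the function $q$ below, and on a bound $R$ for the data when one is given. The exponent $k$ depends only on $d$ and $\mathfrak v$, and may also increase from line to line.

### 2.2 Assumptions on the operator and on the data

The first assumption is in force throughout.

**Assumption 1.** The function $H:Q^T\times Z\to\mathbb R$ is convex and $C^2$ in $z$. For all $\omega,\omega',z,z'$:

- (i) $DH(\omega,z)\in\Xi$ and $|D^2H(\omega,z)|\le\mathfrak v^{-1}$;
- (ii) $|H(\omega,z)-z\cdot DH(\omega,z)|\le\mathfrak v^{-1}$;
- (iii) $|H(\omega,z)-H(\omega',z)|+|DH(\omega,z)-DH(\omega',z)|\le\mathfrak v^{-1}(1+|z|)\,d_{\mathcal P}(\omega,\omega')$;
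- (iv) $|D^2H(\omega,z)-D^2H(\omega',z')|\le\mathfrak v^{-1}(d_{\mathcal P}(\omega,\omega')+|z-z'|)$.

Condition (ii) says that the optimal running cost is bounded. In Krylov's class, it comes from the bound on the derivative in the homogenizing variable. After decreasing $\mathfrak v$, every operator satisfying Assumptions 1 and 2 of [CCLR26a] satisfies the assumption above.

The next condition is needed only for unique continuation.

**Assumption 2.** The gradient $\nabla_xH$ exists and is locally Hölder continuous in $(t,x,z)$.

A *kink set* is a set $\Sigma=\{q=0\}$, where $q\in C^2_b(\mathbb R^d)$ and $\inf(|q|+|\nabla q|)>0$. We denote by $\mathcal C_\Sigma$ the Banach space of functions with finite norm

$$
\|f\|_\Sigma=\|f\|_\infty+\operatorname{Lip}(f)+\|\nabla^2f\|_{L^\infty(\mathbb R^d\setminus\Sigma)} .
$$

**Example.** Let $S(x)=\sum_ic_ie^{x_i}$, with weights $c_i\ge0$ not all zero, and let $K_1,\dots,K_n>0$ be distinct. The puts $G_j=(K_j-S)^+$ belong to $\mathcal C_\Sigma$ for $q=\prod_j\arctan(S-K_j)$. They are linearly independent modulo constants. This covers puts on one asset and puts on one basket.

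## 3. A priori estimates and stability of solutions

The tools in this section are classical. We need them with explicit scaling, and the proofs are in Appendix A.

For a Borel field $\xi=(b,a):Q\to\Xi$ and a point $\omega=(t,x)$, let $X$ be any weak solution of

$$
dX=b\,dt+a^{1/2}dB,\qquad X_t=x .
$$

One exists by [Kry80, Section 2.6]. We abbreviate $\mathbb E\int_{t_1}^{t_2}\beta(t',X_{t'})\,dt'$ to $\mathbb E^\omega\int_{t_1}^{t_2}\beta$.

Suppose that $u$ is a classical solution of $\partial_tu+\xi\cdot Ju+\beta=0$ with at most linear growth. If $\beta\ge0$ or $\mathbb E^\omega\int_t^T|\beta|<\infty$, Itô's formula gives

$$
u(\omega)=\mathbb E\,u(T,X_T)+\mathbb E^\omega\!\int_t^T\beta . \tag{3.1}
$$

**Lemma 3.1.** *The following bounds hold for $t<t_1\le T$, uniformly in $\xi$.*

*(a) $\mathbb P\big(\sup_{[t,t_1]}|X-x|\ge\rho\big)\le Ce^{-c\rho^2/(t_1-t)}$.*

*(b) If $y$ is a $V$-Lipschitz path with $y(t)=x$, and $\rho\le1$, then $\mathbb P\big(\sup_{[t,t_1]}|X-y|<\rho\big)\ge e^{-C(1+V^2)/\rho^2}$.*

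*(c) For each kink set $\Sigma$ there is $\gamma\in(0,\frac14]$ such that $\mathbb P(\operatorname{dist}(X_{t_1},\Sigma)\le\eta)\le C\big(\eta^2/(t_1-t)\big)^\gamma$.*

Let $\varpi_g(\tau)$ be the supremum of $\mathbb E|g(X_{t_1})-g(x)|$ over all these diffusions with $t_1-t\le\tau$. By (a), it tends to $0$ with $\tau$ if $g\in\mathrm{BUC}$. It is at most $C\operatorname{Lip}(g)\sqrt\tau$ if $g$ is Lipschitz.

We quote the Evans–Krylov estimate with Hölder coefficients, in scaled form; see [Kry82, Wan92, Kry18]. For affine $F$ it is the Schauder estimate.

**Proposition 3.2.** *There is $\alpha=\alpha(d,\mathfrak v)\in(0,\frac12]$ with the following property. Let $\ell\le\sqrt T$, and let $F$ be convex and $C^1$ in $z$ with $DF\in\Xi$. Suppose that on $Q_\ell$*

$$
|F(\omega,0)|\le K,\qquad |F(\omega,z)-F(\omega',z)|\le N(K+|z|)\big(d_{\mathcal P}(\omega,\omega')/\ell\big)^\alpha .
$$

*Then every $C^{1,2}$ solution of $\partial_tu+F(\omega,Ju)=0$ in $Q_\ell$ satisfies*

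$$
\|Ju\|_{\infty;Q_{\ell/2}}+\ell^\alpha[Ju]_{\alpha;Q_{\ell/2}}\le C(d,\mathfrak v,T,N)\big(\ell^{-2}\|u\|_{\infty;Q_\ell}+K\big).
$$

Let $\phi^f$ denote the solution of the equation in (1.1) with terminal condition $f$. Set $\Phi(f)=\phi^f(0,x_0)$ and $\xi^f=DH(\omega,J\phi^f)$. The linearized problem is

$$
\partial_t\psi^{f,g}+\xi^f\cdot J\psi^{f,g}=0,\qquad\psi^{f,g}(T,\cdot)=g .
$$

We also put $w^{f,g}=\phi^{f+g}-\phi^f$ and

$$
\beta^{f,g}=\int_0^1(1-\vartheta)\,D^2H(\omega,J\phi^f+\vartheta Jw^{f,g})[Jw^{f,g},Jw^{f,g}]\,d\vartheta\ \ge0 .
$$

Superscripts are dropped when they are clear. We write $\psi^{\lambda,\mu}$ when $f=\lambda\cdot G$ and $g=\mu\cdot G$.

**Proposition 3.3.** *For $f,g\in\mathrm{BUC}$, the functions $\phi^f$ and $\psi^{f,g}$ exist and are the unique bounded classical solutions of their problems. For the diffusion associated with $\xi^f$,*

$$
(w-\psi)(\omega)=\mathbb E^\omega\!\int_t^T\beta . \tag{3.2}
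$$

*Both $w$ and $\psi$ are bounded by $\|g\|_\infty$, and both differ from $g(x)$ by at most $\varpi_g(T-t)$. If $\|f\|_\infty,\|g\|_\infty\le R$ and $0<\tau<T$, then*

$$
\|J\phi^f\|_{\alpha;Q^{T-\tau}}\le C\tau^{-k},\qquad\|Jw\|_{\alpha;Q^{T-\tau}}+\|J\psi\|_{\alpha;Q^{T-\tau}}\le C\tau^{-k}\|g\|_\infty , \tag{3.3}
$$

$$
\|Jw-J\psi\|_{\infty;Q^{T-\tau}}\le C\tau^{-k}\big(\|w-\psi\|_{\infty;Q^{T-\tau/2}}+\|g\|_\infty^2\big). \tag{3.4}
$$

*In (3.4), one may replace $\psi$ on both sides by $\psi^{f,g'}$, for any $g'\in\mathrm{BUC}$.*

**Proposition 3.4.** *Under Assumption 2, if $\psi^{f,g}(t,\cdot)$ is constant on a ball for some $t<T$, then it is constant on $\mathbb R^d$.*

## 4. Differentiability of the solution map

We begin with the first derivative. This is essentially [CCLR26a, Proposition 4.2]. We give a short proof because we also need the derivative of $J\phi^\lambda$.

**Proposition 4.1.** *Let $G\in\mathrm{BUC}(\mathbb R^d;\mathbb R^n)$ and $0<\tau<T$. The maps $\lambda\mapsto\phi^\lambda\in C_b(Q^T)$ and $\lambda\mapsto J\phi^\lambda\in C_b(Q^{T-\tau};Z)$ are $C^1$. Their derivatives in the direction $\mu$ are $\psi^{\lambda,\mu}$ and $J\psi^{\lambda,\mu}$.*

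*Proof.* Stop the diffusion in (3.2) at time $T-\tau'$ and use (3.3). For every $\tau'\in(0,T)$, this gives

$$
0\le w-\psi\le C(\tau')^{-k}\|g\|_\infty^2+2\varpi_g(\tau') . \tag{4.1}
$$

Since $\varpi_{\mu\cdot G}\le|\mu|\varpi_G$, we get $\|w-\psi\|_\infty=o(|\mu|)$, uniformly for bounded $\lambda$. By (3.4), the same holds for $Jw-J\psi$ on $Q^{T-\tau}$. A map that is uniformly differentiable on bounded sets has a continuous derivative. ∎

Taking $G=(f,g)$, we obtain

$$
Jw^{f,g}=\int_0^1J\psi^{f+\vartheta g,\,g}\,d\vartheta . \tag{4.2}
$$

Define the nonnegative function

$$
\mathcal Q^{f,g}=D^2H(\omega,J\phi^f)[J\psi^{f,g},J\psi^{f,g}] .
$$

**Theorem 4.2.** *Let $\Sigma$ be a kink set. The map $\Phi:\mathcal C_\Sigma\to\mathbb R$ is twice Fréchet differentiable, and*

$$
d^2\Phi_f[g,g]=\mathbb E^{(0,x_0)}\!\int_0^T\mathcal Q^{f,g}<\infty , \tag{4.3}
$$

*for the diffusion associated with $\xi^f$. There is $\theta=\theta(d,\mathfrak v,q)>0$ such that $d^2\Phi$ is $\theta$-Hölder continuous on bounded sets. In particular, $\Phi_0\in C^{2,\theta}_{\rm loc}(\mathbb R^n)$ whenever the components of $G$ belong to $\mathcal C_\Sigma$.*

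The proof rests on the following estimate. Up to a logarithm, it is the bound that holds for the heat equation.

**Lemma 4.3.** *Let $\|f\|_\Sigma\le R$ and $g\in\mathcal C_\Sigma$. With $r=\sqrt{T-t}$, $\Lambda=1+|\log r|$ and $m=4+12/\alpha$, we have*

$$
|J\psi^{f,g}(t,x)|\le C\|g\|_\Sigma\,W(t,x),\qquad W=1+\Lambda^mr^{-1}\mathbf 1_{\{\operatorname{dist}(x,\Sigma)\le r\Lambda\}} .
$$

*Proof.* We may assume $\|g\|_\Sigma=1$. Fix $\bar\omega=(T-r^2,\bar x)$. All cylinders below are based at $\bar\omega$. For variable points we write $s=T-t$ and $\delta=d_{\mathcal P}(\omega,\omega')$, and a prime denotes evaluation at $\omega'$.

For a comparison function $v$, the difference $u=\phi^f-v$ solves

$$
\partial_tu+F(\omega,Ju)=0,\qquad F(\omega,z)=\partial_tv+H(\omega,Jv+z).
$$

We can write $F(\omega,Ju)=F(\omega,0)+\tilde\xi\cdot Ju$ with $\tilde\xi\in\Xi$. For the diffusion associated with $\tilde\xi$, (3.1) gives

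$$
|u(\omega)|\le\mathbb E|u(T,X_T)|+\mathbb E^\omega\!\int_t^T|F(\cdot,0)| . \tag{4.4}
$$

*Step 1: points away from the kink.* Suppose $\operatorname{dist}(\bar x,\Sigma)>r\Lambda$. Let $v$ be the first-order Taylor polynomial of $f$ at $\bar x$. Then $|F(\cdot,0)|\le C$ and

$$
|f-v|(x)\le C|x-\bar x|^2+C|x-\bar x|\,\mathbf 1_{\{|x-\bar x|\ge r\Lambda\}} .
$$

Since $e^{-c\Lambda^2}\le Cr^2$, estimate (4.4), Lemma 3.1(a) and the Cauchy–Schwarz inequality give $|u|\le Cr^2$ on $Q_{r/2}$. By Proposition 3.2,

$$
\|J\phi^f\|_{\infty;Q_{r/4}}+r^\alpha[J\phi^f]_{\alpha;Q_{r/4}}\le C,\qquad\text{and hence}\qquad r^\alpha[\xi^f]_{\alpha;Q_{r/4}}\le C .
$$

Let $v_g$ be the first-order Taylor polynomial of $g$ at $\bar x$. The function $\psi-v_g$ solves the linearized equation with source $\xi^f\cdot Jv_g$. By the same argument, it is $O(r^2)$ on $Q_{r/2}$. Proposition 3.2 on $Q_{r/4}$ then gives $|J\psi(\bar\omega)|\le C$.

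*Step 2: the profile near the kink.* Now suppose $|\bar x-y|\le r\Lambda$ for some $y\in\Sigma$. Lemma B.1 provides a unit vector $\nu$ and coefficients with $|p_0|+|\kappa|\le C$ such that, for $\zeta=\nu\cdot(x-y)$,

$$
|f(x)-f(y)-p_0\cdot(x-y)-\kappa\zeta^+|\le C|x-y|^2\qquad(x\in\mathbb R^d).
$$

Let $\iota\in\{\pm1\}$ satisfy $\kappa=\iota|\kappa|$. Set

$$
\mathsf E=(0,\iota\,\nu\otimes\nu),\qquad h(\omega)=\lim_{\vartheta\to+\infty}\frac{H(\omega,\vartheta\mathsf E)}{\vartheta},\qquad\sigma=\iota\,h(T,y).
$$

The limit exists by Lemma B.2, and $\sigma\in[\mathfrak v,\mathfrak v^{-1}]$ by Assumption 1(i). With $\mathcal N$ a standard normal variable, define

$$
v(t,x)=f(y)+p_0\cdot(x-y)+\kappa\,\mathbb E\big[(\zeta+\sqrt{\sigma s}\,\mathcal N)^+\big],\qquad
\Theta=\frac{|\kappa|\,e^{-\zeta^2/(2\sigma s)}}{2\sqrt{2\pi\sigma s}} .
$$

Then $|\nabla v|\le C$, $Jv=(\nabla v,0)+\Theta\mathsf E$ and $\partial_tv=-h(T,y)\Theta$. Therefore

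$$
F(\omega,z)=H\big(\omega,\Theta\mathsf E+(\nabla v,0)+z\big)-h(\omega)\Theta+\big(h(\omega)-h(T,y)\big)\Theta .
$$

We have $\Theta\le C/\sqrt s$, so Lemma B.2 gives $|F(\omega,0)|\le C(1+|x-y|/\sqrt s)$. A diffusion started in $Q_{r/2}$ satisfies $\mathbb E|X-y|^2\le Cr^2\Lambda^2$ at all later times. By (4.4),

$$
|u|\le Cr^2\Lambda^2+C\int_0^{r^2}\Big(1+\frac{r\Lambda}{\sqrt s}\Big)ds\le Cr^2\Lambda^2\qquad\text{on }Q_{r/2}. \tag{4.5}
$$

*Step 3: regularity of the remainder.* Put $\ell=r/(2\Lambda^2)$. On $Q_\ell$ we have $s\in[3r^2/4,r^2]$ and $|x-y|\le2r\Lambda$. If $\kappa\ne0$, it follows that $|\nabla\log\Theta|\le C\Lambda/r$ and $|\partial_t\log\Theta|\le C\Lambda^2/r^2$ there. Hence, for any $\kappa$ and for $\omega,\omega'\in Q_\ell$,

$$
\Theta\le\frac Cr,\qquad|\nabla v-\nabla v'|\le\frac{C\delta}r,\qquad|\Theta-\Theta'|\le\frac{C\Lambda\delta}r\min(\Theta,\Theta'). \tag{4.6}
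$$

To compare $F(\omega,z)$ with $F(\omega',z)$, we change the first argument of $H$, then $\nabla v$, and then $\Theta$. Using Lemma B.2 for the last change,

$$
\begin{aligned}
|F(\omega,z)-F(\omega',z)|\le{}&C(1+|z|+r^{-1})\delta+C\delta/r\\
&+C(1+|z|)\Lambda\delta/r+|h(\omega')-h(T,y)|\,|\Theta-\Theta'| .
\end{aligned}
$$

The last term is at most $Cr\Lambda\cdot\Lambda\delta/r^2$. The whole right-hand side is therefore at most $C(1+|z|)\delta/\ell$. We apply Proposition 3.2 with $K=C\Lambda$ and use (4.5):

$$
\|Ju\|_{\infty;Q_{\ell/2}}+\ell^\alpha[Ju]_{\alpha;Q_{\ell/2}}\le C\Lambda^6 .
$$

*Step 4: regularity of the linearized coefficients.* Write $\xi^f=DH(\omega,\Theta\mathsf E+z_1)$, where $z_1=(\nabla v,0)+Ju$. On $Q_{\ell/2}$, Step 3 gives $|z_1|\le C\Lambda^6$ and $|z_1-z_1'|\le C\Lambda^6(\delta/\ell)^\alpha$. We change the three arguments in turn, and use (4.6) and Lemma B.2:

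$$
|\xi^f(\omega)-\xi^f(\omega')|\le C(\Lambda^6+r^{-1})\delta+C\Lambda^6(\delta/\ell)^\alpha+C(\Lambda^7\delta/r)^{1/2}\le C\Lambda^6(\delta/\ell)^\alpha .
$$

The last inequality uses $\alpha\le\frac12$. With $\ell_1=\frac12\ell\Lambda^{-6/\alpha}$, we obtain $\ell_1^\alpha[\xi^f]_{\alpha;Q_{\ell_1}}\le C$.

Since $g$ is Lipschitz, $|\psi-g(\bar x)|\le Cr$ on $Q_{\ell_1}$. Proposition 3.2 now yields $|J\psi(\bar\omega)|\le Cr/\ell_1^2\le C\Lambda^m/r$. ∎

*Proof of Theorem 4.2.* Let $\|f\|_\Sigma\le R$ and $0<\varepsilon=\|g\|_\Sigma\le1$.

*Step 1: integrability of the weight.* Let $\omega\in Q^{T-\tau}$ and $\tau'\le\tau/2$. By Lemma 3.1(c), with $\Lambda=1+|\log\sqrt s|$,

$$
\mathbb E^\omega\!\int_{T-\tau'}^TW^2\le C\int_0^{\tau'}\Big(1+\frac{\Lambda^{2m}}s\Big(\frac{s\Lambda^2}\tau\Big)^\gamma\Big)ds\le C\tau^{-\gamma}(\tau')^{\gamma/2}. \tag{4.7}
$$

Also $W\le C/\tau$ on $Q^{T-\tau/2}$. Hence $\mathbb E^\omega\int_t^TW^2\le C\tau^{-2}$.

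Lemma 4.3 and (4.2) give $|Jw|+|J\psi|\le C\varepsilon W$, so

$$
\beta+\mathcal Q\le C\varepsilon^2W^2 . \tag{4.8}
$$

In particular, the right-hand side of (4.3) is a bounded quadratic form in $g$. We denote it by $\Gamma_f[g,g]$.

*Step 2: expansion away from the terminal time.* By (3.2) and Step 1,

$$
\|w-\psi\|_{\infty;Q^{T-\tau}}\le C\tau^{-2}\varepsilon^2 . \tag{4.9}
$$

By (3.4), $|Jw-J\psi|\le C\tau^{-k}\varepsilon^2$ on $Q^{T-\tau}$. Assumption 1(iv) and (3.3) then give

$$
|\beta-\tfrac12\mathcal Q|\le C|Jw|^3+C(|Jw|+|J\psi|)\,|Jw-J\psi|\le C\tau^{-k}\varepsilon^3\quad\text{on }Q^{T-\tau}.
$$

*Step 3: conclusion.* Apply (3.2) at $(0,x_0)$ and split the integral at $T-\tau$, where $\tau\le T/2$. We use Step 2 before that time, and (4.7) and (4.8) after it:

$$
\big|\Phi(f+g)-\Phi(f)-\psi^{f,g}(0,x_0)-\tfrac12\Gamma_f[g,g]\big|\le C\big(\tau^{-k}\varepsilon^3+\tau^{\gamma/2}\varepsilon^2\big).
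$$

Choose $\tau=\frac T2\varepsilon^{2/(2k+\gamma)}$. The error is then at most $C\varepsilon^{2+\theta}$, with $\theta=\gamma/(2k+\gamma)$. Lemma B.3 completes the proof. ∎

Some regularity of this kind is necessary.

**Proposition 4.4.** *Let $H$ be independent of $\omega$, with $D^2H(0)\succ0$. If $g\in\mathrm{BUC}\setminus H^1_{\rm loc}$, then*

$$
\lambda^{-2}\big(\Phi(\lambda g)-\Phi(0)-\lambda\psi^{0,g}(0,x_0)\big)\to+\infty\qquad\text{as }\lambda\to0 .
$$

This applies to $g(x)=\sum_{j\ge0}2^{-j}\cos(2^jx_1)$, which is Hölder continuous of every order less than one.

*Proof.* We have $J\phi^0=0$, so $X$ is a nondegenerate Brownian motion with drift. Suppose the lower limit is finite. Then (3.2), Proposition 4.1 and Fatou's lemma give $\mathbb E^{(0,x_0)}\int_0^T|\nabla^2\psi|^2<\infty$. The martingale $\nabla\psi(t,X_t)$ is therefore bounded in $L^2$. The Gaussian density of $X_t$ is locally bounded below for $t\ge T/2$, so $\nabla\psi(t,\cdot)$ stays bounded in $L^2_{\rm loc}$ as $t\uparrow T$. Hence $g\in H^1_{\rm loc}$, a contradiction. ∎

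## 5. Convexity of the solution map

By (3.2), $\Phi_0$ is convex. We call it *locally strongly convex* if it is strongly convex on every compact convex set.

### 5.1 Strict convexity near the origin is not sufficient

Let $\chi\in C^\infty(\mathbb R)$ be even, with $\chi(0)=0$ and $\chi'(1)=1$. Assume that $\chi''>0$ on $(-1,1)$ and $\chi''=0$ elsewhere.

**Proposition 5.1.** *Let $d=n=1$, $G(x)=\cos x$ and*

$$
H(p,M)=M+\tfrac14\chi\big(\sqrt{p^2+4M^2}\big).
$$

*These data satisfy all the hypotheses of [CCLR26a, Theorem 5.1], but $\Phi_0$ is affine on $[e^{T/2},\infty)$.*

*Proof.* The function $H$ is smooth and convex, with $H(0)=0$ and $\partial_MH\in[\frac12,\frac32]$. Its Hessian is positive definite where $p^2+4M^2<1$. Outside that ellipse, $H$ is a constant plus a function that is homogeneous of degree one. Hence $H-z\cdot DH$ and the first three derivatives of $H$ are bounded.

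It follows that $H$ is the supremum of a countable family of tangent planes with bounded, uniformly elliptic coefficients, so it belongs to Krylov's class. Finally, $G$ is not constant.

Direct substitution shows that

$$
\phi^\lambda(t,x)=\lambda e^{-(T-t)/2}\cos x+\frac14\int_0^{T-t}\chi(\lambda e^{-s/2})\,ds ,
$$

because $\sqrt{(\partial_x\phi^\lambda)^2+(\partial_{xx}\phi^\lambda)^2}=|\lambda|e^{-(T-t)/2}$. Since $\chi$ is affine on $[1,\infty)$, the claim follows. ∎

**Remark.** Step 2(b) of the proof in [CCLR26a] deduces that $\partial_{xx}\phi$ is small from the smallness of $\partial_x\phi$ on a small cylinder. The Schauder constant used there is not uniform as the cylinder shrinks. In the example, the two derivatives are never small together.

### 5.2 Local strong convexity

We say that a scalar or vector function $f$ is *flat somewhere* if $\inf_x\operatorname{osc}_{B_\rho(x)}f=0$ for some $\rho>0$. This holds if $f$ is constant on an open set or has a limit at infinity.

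For $d=1$, we say that $f$ has a *Gaussian tail* if $|f(x)-f(+\infty)|\le Ce^{-cx^2}$ for $x\ge0$. Puts have both properties.

**Assumption 3.** One of the following holds.

- **(A)** A subspace $L\subset Z$ contains $\ker D^2H(\omega,z)$ for all $(\omega,z)$, and the distribution $J(\mu\cdot G)$ is $L$-valued only when $\mu\cdot G$ is constant.
- **(B)** Assumption 2 holds, $G$ is flat somewhere, and there is $\Delta>0$ such that $D^2H(\omega,z)\succ0$ for $0<t<T$ and $|z|<\Delta$.
- **(C)** Assumption 2 holds, $d=1$, and $G$ has a Gaussian tail. Moreover, either $\inf_\omega\partial^2_{MM}H(\omega,0)>0$, or $H$ is independent of $\omega$ and $D^2H(0)\neq0$.

Case (B) is the corrected form of the theorem of [CCLR26a]. If $D^2H\succ0$ everywhere, then (A) holds for every $G$, with $L=\{0\}$.

**Theorem 5.2.** *Let the components of $G\in\mathrm{BUC}(\mathbb R^d;\mathbb R^n)$ be linearly independent modulo constants, and let Assumption 3 hold. Then $\Phi_0$ is locally strongly convex.*

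*Suppose in addition that the components of $G$ belong to $\mathcal C_\Sigma$. Then $\Phi_0\in C^{2,\theta}_{\rm loc}$, its Hessian is everywhere positive definite, and $\nabla\Phi_0$ is a $C^{1,\theta}_{\rm loc}$ diffeomorphism from $\mathbb R^n$ onto an open convex set $\mathcal A$. For $\pi\in\mathcal A$, problem (1.2) has a unique maximizer $\lambda^*(\pi)$. The map $\lambda^*$ is $C^{1,\theta}_{\rm loc}$, with derivative $\nabla^2\Phi_0(\lambda^*)^{-1}$.*

We prepare the proof with three lemmas.

**Lemma 5.3.** *If $\mathcal Q^{\lambda,\mu}\not\equiv0$ on $Q$ for all $\lambda$ and all $\mu\ne0$, then $\Phi_0$ is locally strongly convex.*

*Proof.* Put

$$
\mathcal D(\lambda,\mu)=\Phi_0(\lambda+\mu)-\Phi_0(\lambda)-\nabla\Phi_0(\lambda)\cdot\mu ,
$$

and let $\mathcal K$ be compact and convex. It suffices to show that $\mathcal D(\lambda,\mu)\ge c|\mu|^2$ for $\lambda\in\mathcal K$ and small $\mu$. Indeed, adding the inequalities for $(\lambda,\mu)$ and $(\lambda+\mu,-\mu)$ gives strong monotonicity of $\nabla\Phi_0$ on short segments. Subdivision extends it to all segments in $\mathcal K$.

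If the bound fails, there are $\lambda_j\to\lambda$ and $\mu_j\to0$ such that $\mu_j/|\mu_j|\to\bar\mu$ and $\mathcal D(\lambda_j,\mu_j)/|\mu_j|^2\to0$. By Proposition 4.1,

$$
\beta^{\lambda_j,\mu_j}/|\mu_j|^2\to\tfrac12\mathcal Q^{\lambda,\bar\mu}\quad\text{uniformly on each }Q^{T-\tau}.
$$

The limit is continuous and positive somewhere. Hence, for large $j$, we have $\beta^{\lambda_j,\mu_j}\ge c|\mu_j|^2$ on a fixed cylinder $[t_1,t_2]\times B_\rho(x_1)$ with $0<t_1<t_2<T$.

By Lemma 3.1(b), the diffusion stays in this ball during $[t_1,t_2]$ with a probability bounded below independently of $j$. Then (3.2) gives $\mathcal D(\lambda_j,\mu_j)\ge c|\mu_j|^2$, a contradiction. ∎

**Lemma 5.4.** *Let $\|f\|_\infty\le R$, $\operatorname{osc}_{B_\rho(\bar x)}f\le\varepsilon$ and $0<r\le\rho\wedge\sqrt T$. Then*

$$
|J\phi^f(T-r^2,\bar x)|\le Cr+Cr^{-2}\big(\varepsilon+e^{-c\rho^2/r^2}\big).
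$$

*The term $Cr$ can be omitted if $H$ is independent of $\omega$.*

*Proof.* Apply (4.4) with $v=f(\bar x)+(T-t)H((T,\bar x),0)$. Here

$$
F(\omega,z)=H(\omega,z)-H((T,\bar x),0),\qquad|F(\omega,0)|\le C\big(\sqrt{T-t}+|x-\bar x|\big).
$$

By Lemma 3.1(a), $|\phi^f-v|\le\varepsilon+Ce^{-c\rho^2/r^2}+Cr^3$ on $Q_{r/2}(T-r^2,\bar x)$. Proposition 3.2 applies on this cylinder with $K=Cr$. If $H$ is independent of $\omega$, the term $Cr^3$ is absent and we can take $K=0$. ∎

**Lemma 5.5.** *Let $f,g\in\mathrm{BUC}$ satisfy $\mathcal Q^{f,g}\equiv0$.*

*(a) If $H$ is as in (A), then $Jg$ is $L$-valued.*

*(b) If $H$ is as in (B) and $f$ is flat somewhere, then $g$ is constant.*

*(c) If $H$ is as in (C) and $f,g$ have Gaussian tails, then $g$ is constant.*

*Proof.* Since $D^2H\succeq0$, the hypothesis means that

$$
D^2H(\omega,J\phi^f)\,J\psi=0\quad\text{on }Q. \tag{5.1}
$$

(a) By (5.1), $J\psi$ is $L$-valued. Moreover $\psi(t,\cdot)\to g$ uniformly as $t\uparrow T$, so the same holds for the distribution $Jg$.

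(b) For every small $r$, Lemma 5.4 provides a point $\bar x$ with $|J\phi^f(T-r^2,\bar x)|<\Delta$. By (5.1), $\psi(T-r^2,\cdot)$ is constant near $\bar x$. By Proposition 3.4, it is constant on $\mathbb R^d$. Now let $r\to0$.

(c) We may assume $g(+\infty)=0$. Fix a small $r_0$ and put $I=[T-r_0^2,\,T-r_0^2/4]$. We claim that $\psi(t,\cdot)$ is constant on a half-line for some $t\in I$. Given the claim, we conclude as in (b).

By Lemma 3.1(a), $|\psi(t,x)|\le Ce^{-cx^2}$ for $x\ge0$. Since $\partial_{xx}\psi$ is bounded on $I\times\mathbb R$, interpolation gives a Gaussian bound for $\partial_x\psi$ as well. We also apply Lemma 5.4 with $\rho=x/2$. For $t\in I$ and large $x$, we obtain

$$
|\partial_x\psi|\le C_{r_0}e^{-cx^2},\qquad|J\phi^f|\le Cr_0+C_{r_0}e^{-cx^2}. \tag{5.2}
$$

The term $Cr_0$ is absent if $H$ is independent of $\omega$.

*First case: $\inf_\omega\partial^2_{MM}H(\omega,0)>0$.* For $r_0$ small and $x_1$ large, $\partial^2_{MM}H(\omega,J\phi^f)\ge c$ on $I\times[x_1,\infty)$. The second row of (5.1) gives $|\partial_{xx}\psi|\le C|\partial_x\psi|$ there. By Grönwall's inequality,

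$$
|\partial_x\psi(t,x)|\le e^{C(y-x)}|\partial_x\psi(t,y)|\qquad(y\ge x\ge x_1).
$$

By (5.2), the right-hand side tends to $0$ as $y\to\infty$. This proves the claim.

*Second case: $H$ is independent of $\omega$ and $\partial^2_{MM}H(0)=0$.* Since $D^2H(0)$ is nonzero and positive semidefinite, $\partial^2_{pM}H(0)=0$ and $\partial^2_{pp}H(0)>0$. For $x_1$ large, the first row of (5.1), Assumption 1(iv) and (5.2) give

$$
|\partial_x\psi|\le C|J\phi^f|\,|\partial_{xx}\psi|\le e^{-x}|\partial_{xx}\psi|\quad\text{on }I\times[x_1,\infty).
$$

Fix $t\in I$ and consider a connected component of $\{x>x_1:\partial_x\psi(t,x)\ne0\}$. On it, $|\partial_x\psi|$ is strictly monotone and tends to $0$ at the right end. So $|\partial_x\psi|$ is decreasing, and the component must start at $x_1$.

Thus $\partial_x\psi(t,\cdot)$ does not change sign on $(x_1,\infty)$, and $\partial_x\log|\partial_x\psi|\le-e^x$ wherever $\partial_x\psi\neq0$. Integrating twice, we get

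$$
|\psi(t,x)|\le C_{r_0}\exp(-e^x)\qquad(t\in I,\ x\ge x_1). \tag{5.3}
$$

Suppose the claim is false, and let $t_1=\max I$. After replacing $g$ by $-g$ if necessary, $\partial_x\psi(t_1,x_2)<0$ for some $x_2>x_1+1$. By continuity and the sign property, $\psi\ge0$ on $[t_0,t_1]\times(x_1,\infty)$ for some $t_0<t_1$ in $I$. Moreover $\psi(t_1,\cdot)\ge c$ on a ball $B_\rho(x_2)$ with $\rho\le1$.

For $x>x_2$, consider the tube of radius $\rho$ around the segment from $(t_0,x)$ to $(t_1,x_2)$. Stop the martingale $\psi(t,X_t)$ when $X$ leaves this tube. Lemma 3.1(b) gives $\psi(t_0,x)\ge ce^{-Cx^2}$, with constants independent of $x$. This contradicts (5.3). ∎

*Proof of Theorem 5.2.* If $\mathcal Q^{\lambda,\mu}\equiv0$, Lemma 5.5 shows that $\mu\cdot G$ is constant, so $\mu=0$. Lemma 5.3 gives local strong convexity.

For data in $\mathcal C_\Sigma$, Theorem 4.2 gives $\Phi_0\in C^{2,\theta}_{\rm loc}$, and the Hessian is positive definite by strong convexity. So $\nabla\Phi_0$ is injective, and it is a local $C^{1,\theta}$ diffeomorphism. By [Roc70, Theorem 26.5], its image is the interior of the domain of the convex conjugate $\Phi_0^*$, which is convex. Finally, $\lambda^*=(\nabla\Phi_0)^{-1}$. ∎

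### 5.3 Puts and log-martingale models

**Corollary 5.6.** *Let $d=1$, let $H$ be independent of $(t,x)$, and let $G_j(x)=(K_j-e^x)^+$ with distinct positive strikes. Then $\Phi_0\in C^{2,\theta}_{\rm loc}$, and $\Phi_0$ is locally strongly convex if and only if $D^2H(0)\ne0$.*

*Proof.* Regularity follows from Theorem 4.2, and sufficiency is case (C). If $D^2H(0)=0$, then (4.3) and $J\phi^0=0$ give $\nabla^2\Phi_0(0)=0$. ∎

A log-martingale constraint leads to $H=\chi(M-p/2)$, whose Hessian has rank at most one. A particular cost of this type is discussed in [CCLR26a, Section 5.2]. Corollary 5.6 covers every such $H$ that satisfies Assumption 1 and $\chi''(0)>0$, even if $\chi$ is affine outside a small neighbourhood of $0$.

For several assets, suppose that $H$ is a linear function plus a function of $(M_{ii}-p_i/2)_{i\le d}$ with positive definite Hessian. Then (A) holds for every $G$, with $L=\{M_{ii}=p_i/2\text{ for all }i\}$. Indeed, a bounded solution of $\partial_{ii}g=\partial_ig$ does not depend on $x_i$.

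## 6. Extension to the cascade of solutions

Let $0=T_0<\dots<T_P=T$ and $G^i\in\mathrm{BUC}(\mathbb R^d;\mathbb R^{n_i})$. For $\lambda=(\lambda^1,\dots,\lambda^P)$, let $\phi^\lambda$ solve the equation in (1.1) on each slice $[T_{i-1},T_i)\times\mathbb R^d$, with

$$
\phi^\lambda(T_i-,\cdot)=\phi^\lambda(T_i,\cdot)+\lambda^i\cdot G^i,\qquad\phi^\lambda(T,\cdot)=0 .
$$

Define $\psi^{\lambda,\mu}$ in the same way from the linearized equation, with jumps $\mu^i\cdot G^i$. We keep the notation $\Phi_0$, $w$, $\beta$ and $\mathcal Q$.

**Theorem 6.1.** *(i) Suppose that, for each $i$, the components of $G^i$ belong to $\mathcal C_{\Sigma_i}$ for a kink set $\Sigma_i$. Then $\Phi_0\in C^{2,\theta}_{\rm loc}$ for some $\theta>0$, and its Hessian is given by (4.3).*

*(ii) Suppose that the components of each $G^i$ are linearly independent modulo constants. Then $\Phi_0$ is locally strongly convex in each of the following cases:*

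- *(A) holds for every $G^i$;*
- *$H$ is as in (B), $H(t,x,0)$ is independent of $x$, and $\inf_x\operatorname{osc}_{B_\rho(x)}(G^1,\dots,G^P)=0$ for every $\rho$;*
- *(C) holds for every $G^i$, and $H(t,x,0)$ is independent of $x$.*

*If the hypotheses of both (i) and (ii) hold, so do all the conclusions of Theorem 5.2.*

*Proof.* Let $\lambda$ be bounded and $|\mu|\le1$. Denote by $f_i,g_i,g_i'$ the left limits of $\phi^\lambda,w,\psi$ at $T_i$. On the $i$-th slice,

$$
\phi^\lambda=\phi^{f_i},\qquad w=w^{f_i,g_i},\qquad\psi=\psi^{f_i,g_i'} .
$$

We apply Proposition 3.3 backward in $i$. It shows that $\phi^\lambda(T_i,\cdot)$ is bounded in $C_b^2$, and that $w(T_i,\cdot)$ and $\psi(T_i,\cdot)$ are $O(|\mu|)$ in $C^2_b$. Consequently,

$$
\|g_i\|_\infty+\|g_i'\|_\infty\le C|\mu|,\qquad\varpi_{g_i}(\tau)\le C|\mu|\big(\sqrt\tau+\varpi_{G^i}(\tau)\big).
$$

The function $w-\psi$ has no jumps, so (3.2) holds on the whole of $[0,T]$. On the $i$-th slice we also have

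$$
w-\psi=\big(w^{f_i,g_i}-\psi^{f_i,g_i}\big)+\psi^{f_i,\,g_i-g_i'},\qquad g_i-g_i'=(w-\psi)(T_i,\cdot). \tag{6.1}
$$

By (4.1), (6.1) and backward induction, $\|w-\psi\|_\infty=o(|\mu|)$ uniformly. Together with (3.4), this proves Proposition 4.1 for the cascade. The set $Q^{T-\tau}$ is replaced by the set $U_\tau$ of points that precede the next maturity by at least $\tau$.

(i) Now $\|f_i\|_{\Sigma_i}\le C$ and $\|g_i\|_{\Sigma_i}+\|g_i'\|_{\Sigma_i}\le C|\mu|$. Lemma 4.3 and (4.2) therefore give $|Jw|+|J\psi|\le C|\mu|W_i$ on the $i$-th slice, where $W_i$ is the weight attached to $(T_i,\Sigma_i)$.

By (4.9), (6.1) and backward induction, $|w-\psi|\le C\tau^{-2}|\mu|^2$ on $U_\tau$. As in Step 2 of the proof of Theorem 4.2, it follows that $|\beta-\frac12\mathcal Q|\le C\tau^{-k}|\mu|^3$ on $U_\tau$.

By (4.7), each interval $(T_i-\tau,T_i)$ contributes at most $C\tau^{\gamma/2}|\mu|^2$, where $\gamma$ is the smallest of the $P$ exponents. Step 3 of that proof then applies without change.

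(ii) The proof of Lemma 5.3 uses only (3.2), Proposition 4.1 and Lemma 3.1(b), so the lemma holds for the cascade.

Suppose that $H(t,x,0)$ is independent of $x$. Then $\phi^{f_i}-\int_t^{T_i}H(t',\cdot,0)\,dt'$ solves a homogeneous linear equation with coefficients in $\Xi$. By (3.1) and Lemma 3.1(a), Gaussian tails are preserved from one maturity to the previous one, and

$$
\operatorname{osc}_{B_{\rho/2}(x)}\phi^\lambda(T_{i-1},\cdot)\le2\operatorname{osc}_{B_\rho(x)}f_i+Ce^{-c\rho^2}.
$$

Thus every $f_i$ is flat somewhere in the second case, and has a Gaussian tail in the third.

Now let $\mathcal Q^{\lambda,\mu}\equiv0$. Lemma 5.5 on the last slice gives $\mu^P=0$. Then $\psi=0$ on that slice, so $g'_{P-1}=\mu^{P-1}\cdot G^{P-1}$. Repeating the argument on each slice gives $\mu=0$, and Lemma 5.3 applies.

The final assertion is proved as in Theorem 5.2. ∎

## Appendix A. Proofs for Section 3

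### A.1 Proof of Lemma 3.1

Part (a) follows from the exponential martingale inequality and the bound on the drift. The other two parts use barriers of the kind familiar from Krylov–Safonov theory. Write $\mathcal L=\partial_t+\xi\cdot J$.

(b) Let $\varrho=\rho^2-|x-y(t)|^2$. Where $\varrho\ge0$,

$$
\mathcal L\varrho^2=2\varrho\,\mathcal L\varrho+a\nabla\varrho\cdot\nabla\varrho\ge-C(1+V)\varrho+4\mathfrak v\rho^2\ge-K\varrho^2,\qquad K=C(1+V^2)/\rho^2 .
$$

So $e^{Kt}\varrho^2$, evaluated along $X$, is a submartingale until $X$ leaves the tube. We have $\varrho^2=\rho^4$ at the start, $\varrho=0$ at the exit, and $\varrho^2\le\rho^4$ in between. The bound follows.

(c) The process $Y=q(X)$ has a bounded drift, which we call $b_Y$. Its quadratic variation has density $A\le\bar A$. There are $c_0,\underline A>0$ such that $A\ge\underline A$ whenever $|Y|\le c_0$.

Put $k_0=1/(4\bar A)$ and $\gamma=k_0\underline A$. At time $t'\in[t,t_1]$, let

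$$
\varsigma=t_1-t'+\eta^2,\qquad U=\varsigma^{-\gamma}e^{-k_0Y^2/\varsigma}.
$$

By Itô's formula and Young's inequality, the drift of $U$ is at most

$$
U\Big(\frac{\gamma-k_0A}{\varsigma}-\frac{k_0Y^2}{4\varsigma^2}+4k_0b_Y^2\Big)\le CU .
$$

For the last inequality, the first term is nonpositive when $|Y|\le c_0$. Otherwise, the sum of the first two terms is at most $\gamma^2/(k_0c_0^2)$.

Hence $\mathbb E\,U_{t_1}\le C(t_1-t)^{-\gamma}$. On the event $\{|Y_{t_1}|\le\eta\}$ we have $U_{t_1}\ge e^{-k_0}\eta^{-2\gamma}$. The result follows because $|q|\le C\operatorname{dist}(\cdot,\Sigma)$. ∎

### A.2 Proof of Proposition 3.3

*Existence and uniqueness.* The difference of two solutions solves a homogeneous linear equation with coefficients in $\Xi$. Hence (3.1) gives uniqueness, and also the uniform bounds on $w$. In the same way, $|\phi^f(t,x)-f(x)|\le\varpi_f(T-t)+(T-t)/\mathfrak v$.

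Mollify $H$ in $(t,x)$. By Assumption 1(i) and (ii), the result is a Bellman operator with bounded smooth coefficients. For such operators, [Kry82, Theorem 5.5] provides a classical solution for continuous bounded data. Proposition 3.2 and the preceding bound are uniform in the mollification, so we can pass to the limit.

Proposition 3.2, on cylinders of radius $\sqrt\tau/2$, gives the first estimate in (3.3). The fields

$$
\xi^f\qquad\text{and}\qquad\bar\xi=\int_0^1DH(\omega,J\phi^f+\vartheta Jw)\,d\vartheta
$$

therefore have $C^\alpha(Q^{T-\tau})$ norms at most $C\tau^{-k}$.

To construct $\psi$, solve the linear equation on $[0,T-\tau]$ with terminal value $g$, using Schauder theory [Kry96], and let $\tau\to0$. Formula (3.1) gives uniqueness and the uniform bounds.

*Interior estimates.* Let $\partial_tu+\xi\cdot Ju+\beta_0=0$, with $\xi\in\{\xi^f,\bar\xi\}$. Apply Proposition 3.2 on cylinders whose radius $\ell$ is a power of $\tau$, small enough that $\ell^\alpha[\xi]_\alpha\le C$. This gives

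$$
\|Ju\|_{\alpha;Q^{T-\tau}}\le C\tau^{-k}\big(\|u\|_{\infty;Q^{T-\tau/2}}+\|\beta_0\|_{\alpha;Q^{T-\tau/2}}\big). \tag{A.1}
$$

Taking $u=w$ and $u=\psi$ completes the proof of (3.3).

By Taylor's formula, $\partial_tw+\xi^f\cdot Jw+\beta=0$. Hence (3.1) gives (3.2). By (3.3) and Assumption 1(iv), $\|\beta\|_{\alpha;Q^{T-\tau/2}}\le C\tau^{-k}\|g\|_\infty^2$. Applying (A.1) to $w-\psi^{f,g'}$ gives (3.4). ∎

### A.3 Proof of Proposition 3.4

Under Assumption 2, the spatial difference quotients of $\phi^f$ solve linear equations whose coefficients and sources are locally Hölder continuous, uniformly in the step. By Schauder estimates, $\nabla\phi^f$ is locally of parabolic class $C^{2+\alpha'}$ for some $\alpha'>0$. Therefore $J\phi^f$ and $\xi^f=(b,a)$ are locally Lipschitz for $d_{\mathcal P}$.

Let $u$ be $\psi$ minus its constant value on the given ball. Locally,

$$
|\partial_tu+\tfrac12\operatorname{div}(a\nabla u)|\le C|\nabla u| .
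$$

We use the two-sphere one-cylinder inequality of [EFV06, Theorem 2(2)], which holds for uniformly elliptic, $d_{\mathcal P}$-Lipschitz leading coefficients. It implies the following: if the differential inequality holds in $Q_{4\ell}(t,x)$ and $u(t,\cdot)$ vanishes near $x$, then $u(t,\cdot)$ vanishes on $B_\ell(x)$. Fix $\ell<\sqrt{T-t}/4$ and iterate along chains of balls. ∎

## Appendix B. Auxiliary results

**Lemma B.1.** *Let $f\in\mathcal C_\Sigma$, $y\in\Sigma$ and $\nu=\nabla q(y)/|\nabla q(y)|$. There are $p_0\in\mathbb R^d$ and $\kappa\in\mathbb R$, with $|p_0|+|\kappa|\le C\|f\|_\Sigma$, such that for all $x$*

$$
\big|f(x)-f(y)-p_0\cdot(x-y)-\kappa(\nu\cdot(x-y))^+\big|\le C\|f\|_\Sigma|x-y|^2 .
$$

*Proof.* Assume $y=0$ and $\|f\|_\Sigma=1$. By Taylor's formula for $q$, there is $A=A(q)\ge1$ such that the open balls $P_\pm=\{\pm\nu\cdot x>A|x|^2\}$ do not meet $\Sigma$. On each of them $\nabla f$ is Lipschitz, with a limit $p_\pm$ at $0$. Hence

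$$
|f(x)-f(0)-p_\pm\cdot x|\le C|x|^2 \tag{B.1}
$$

on $\overline{P_\pm}$.

If $\pm\nu\cdot x\ge0$ and $|x|\le1/(4A)$, then $x\pm4A|x|^2\nu\in\overline{P_\pm}$. Since $f$ is Lipschitz, (B.1) extends to such $x$. For $|x|>1/(4A)$, it follows directly from the Lipschitz bound.

Both versions of (B.1) hold on $\nu^\perp$, so $p_+-p_-=\kappa\nu$ for some $\kappa$. Take $p_0=p_-$. ∎

**Lemma B.2.** *Let $\mathsf E\in Z$ be a unit vector. The limit $h(\omega)=\lim_{\vartheta\to+\infty}H(\omega,\vartheta\mathsf E)/\vartheta$ exists and is $C$-Lipschitz for $d_{\mathcal P}$. The function $\mathcal R(\vartheta)=H(\omega,\vartheta\mathsf E+z)-\vartheta h(\omega)$ satisfies $|\mathcal R|\le C(1+|z|)$ on $[0,\infty)$. For $0<\vartheta\le\vartheta'$,*

$$
|\mathcal R(\vartheta')-\mathcal R(\vartheta)|+|DH(\omega,\vartheta'\mathsf E+z)-DH(\omega,\vartheta\mathsf E+z)|^2\le C(1+|z|)\frac{\vartheta'-\vartheta}\vartheta .
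$$

*Proof.* By Assumption 1(ii), the derivative of $H(\omega,\vartheta\mathsf E)/\vartheta$ is bounded by $\mathfrak v^{-1}\vartheta^{-2}$. So the limit exists, and $|H(\omega,\vartheta\mathsf E)-\vartheta h(\omega)|\le\mathfrak v^{-1}$. The bound on $\mathcal R$ follows from Assumption 1(i), and the Lipschitz bound on $h$ from Assumption 1(iii).

The function $\mathcal R$ is convex and bounded, hence nonincreasing. By convexity,

$$
0\le-\vartheta\mathcal R'(\vartheta)\le\mathcal R(0)-\mathcal R(\vartheta)\le C(1+|z|).
$$

This bounds the first term.

For the second term, recall that the gradient of a convex function with Hessian at most $\mathfrak v^{-1}$ is co-coercive [BH77]:

$$
|DH(z_1)-DH(z_2)|^2\le\mathfrak v^{-1}\big(DH(z_1)-DH(z_2)\big)\cdot(z_1-z_2).
$$

The second term is therefore at most

$$
\mathfrak v^{-1}(\vartheta'-\vartheta)\big(\mathcal R'(\vartheta')-\mathcal R'(\vartheta)\big)\le\mathfrak v^{-1}(\vartheta'-\vartheta)|\mathcal R'(\vartheta)| .\qquad∎
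$$

The last lemma is the classical converse of Taylor's theorem.

**Lemma B.3.** *Let $\Phi$ be a real function on a Banach space. Suppose that for each $f$ there is a continuous polynomial $P_f$ of degree at most two such that*

$$
|\Phi(f+g)-P_f(g)|\le C_R\|g\|^{2+\theta}\qquad(\|f\|\le R,\ \|g\|\le1).
$$

*Then $\Phi$ is twice differentiable, $P_f$ is its Taylor polynomial at $f$, and $d^2\Phi$ is $\theta$-Hölder continuous on bounded sets.*

*Proof.* The linear part of $P_f$ is clearly $d\Phi_f$. Write the quadratic part as $\frac12\Gamma_f[g,g]$.

Let $\|\tilde g\|=\delta\le\frac12$. The polynomial $g\mapsto P_f(\tilde g+g)-P_{f+\tilde g}(g)$ is bounded by $C\delta^{2+\theta}$ on the ball of radius $\delta$. Its homogeneous part of degree $j$ therefore has norm at most $C\delta^{2+\theta-j}$. For $j=1$ and $j=2$, this reads

$$
\|d\Phi_{f+\tilde g}-d\Phi_f-\Gamma_f[\tilde g,\cdot]\|\le C\delta^{1+\theta},\qquad\|\Gamma_{f+\tilde g}-\Gamma_f\|\le C\delta^\theta .\qquad∎
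$$
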